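\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\const}{\mathrm{const}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Differential transcendence for melonic DSEs]{Differential transcendence for melonic Dyson--Schwinger equations with multiple insertion places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the anomalous dimensions of the Wess--Zumino, $\phi^3$, sunset and other melonic Dyson--Schwinger equations with at least two insertion places satisfy no ordinary differential equation of any order, algebraic or analytic. The obstruction comes from multi-particle thresholds.
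\end{abstract}

\maketitle

\section{Introduction}

We show that the basic Dyson--Schwinger equations with multiple insertion places cannot be turned into ordinary differential equations. This applies to the one-loop propagator equations of the Wess--Zumino model and of six-dimensional $\phi^3$ theory, and to the melonic equations of $\phi^4$ and $\phi^6$ theory. For these diagrams the result is a dichotomy: the anomalous dimension satisfies a differential equation if and only if we insert into just one edge. Along the way we construct a Borel sum of the solution and make a threshold argument of 't~Hooft rigorous in this setting.

The proofs use only the renormalization group equation and classical complex analysis. A reader who does not need the motivation can begin at Section~\ref{sec equations}.

\medskip

In the single scale case a Dyson--Schwinger equation determines a Green function $G(x,L)$ as a formal series in the coupling $x$ and the logarithm $L$ of the squared momentum. Olson-Harris and Yeats \cite{OHY} solved all such equations by expansions over tubings of rooted trees. They also proved the renormalization group equation for multiple insertion places, which recovers $G$ from the anomalous dimension $\gamma(x)=\partial_LG(x,0)$. The next question is what kind of function these series represent.

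With one insertion place there is a very successful answer. Broadhurst and Kreimer \cite{BK} found nonlinear differential equations for $\gamma$ in Yukawa and $\phi^3$ theory, and there is such an equation whenever the Mellin transform is the reciprocal of a polynomial \cite{Y,Ba}. The detailed non-perturbative results of \cite{BD,BB,BDY} all start from these differential equations.

However, the equations of motion of a field theory dress every internal edge. Kreimer and Yeats \cite{KY} began the study of this case and asked what further functional equations it leads to. Bellon and Schaposnik \cite{BS} computed 200 loops for the Wess--Zumino model, Bellon \cite{Be} found approximate differential equations, and Bellon and Clavier \cite{BC15} studied the Borel plane. No exact differential equation has been found. In \cite[Section 3.4]{OHY} it is noted that the usual derivation of one breaks down, and it is shown that no linear substitution in the Mellin coefficients reduces two insertion places to one. This leaves open whether a differential equation exists for some less obvious reason.

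Specifically, we consider the motivating equation of \cite{OHY},
\begin{equation}\label{eq dse}
G(x,L)=1+x\,G(x,\partial_{\rho_1})^{\mu}\cdots G(x,\partial_{\rho_m})^{\mu}\,(e^{L\sigma}-1)F(\rho_1,\dots,\rho_m)\Big|_{\rho=0},
\end{equation}
where $\sigma=\rho_1+\dots+\rho_m$, and $\mu=-1$ in physics. We take for $F$ the Mellin transform of a \emph{melon}, a diagram with two vertices joined by parallel edges:
\begin{equation}\label{eq mellin}
F(\rho_1,\dots,\rho_m)=\const\cdot\frac{\Gamma(-n-\sigma)}{\Gamma(c+\sigma)}\prod_{e=1}^m\frac{\Gamma(a+\rho_e)}{\Gamma(b-\rho_e)}.
\end{equation}
Our main result is Theorem~\ref{thm main}. For $m\ge2$, under the conditions \eqref{eq hyp} on the parameters, there is no relation
\[
P(x,\gamma,\gamma',\dots,\gamma^{(k)})=0
\]
with $P$ a nonzero polynomial, or even a nonzero convergent power series. Moreover $G$ satisfies no algebraic differential equation in $L$, in any renormalization scheme. It follows that \eqref{eq dse} cannot be reduced to a finite system of single insertion place equations with proper rational Mellin transforms (Corollary~\ref{cor reduction}).

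The guiding idea is due to 't~Hooft \cite{tH}, who argued that singularities at arbitrarily large masses confine a Green function to a horn in the complex coupling plane. Bellon and Clavier \cite{BC18} related this horn to growth like $\exp(C\xi\log\xi)$ of the Borel transform. Those arguments assume a physical spectrum. We have no spectral representation and no positivity, so the singularities must be extracted from the equation itself.

\medskip

The paper is organized as follows. Section~\ref{sec equations} sets up the equations and Section~\ref{sec running} makes them autonomous. Sections~\ref{sec borel} and~\ref{sec hankel} recall the two integral transforms we need. After an outline in Section~\ref{sec context}, we construct the Borel sum in Section~\ref{sec sum}. In Section~\ref{sec continuation} we show that a differential equation would continue it to a wide sector, and in Sections~\ref{sec entire} and~\ref{sec thresholds} we show that it has no such continuation. The main theorem and its consequences are in Section~\ref{sec main}, and we close in Section~\ref{sec conclusion}.

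\section{Background}

\subsection{Melonic Dyson--Schwinger equations}\label{sec equations}

Throughout, $m\ge2$ and $n\ge0$ are integers, $a,b,c>0$ and $\mu$ are real, and
\begin{equation}\label{eq hyp}
c+n\ge 1+m\max(a-b,0),\qquad m\mu<-1.
\end{equation}
We write $C$ and $\epsilon$ for large and small positive constants, and $\const$ for a nonzero complex constant. Unless we fix them, their values may change from line to line.

\begin{example}\label{ex physical}
With $\mu=-1$, the following all satisfy \eqref{eq hyp}.
\[
\begin{array}{l|ccccc}
 & m&n&a&b&c\\ \hline
\text{Wess--Zumino model, four dimensions}&2&0&1&1&2\\
\phi^3\text{ theory, six dimensions}&2&1&2&1&4\\
\phi^4\text{ sunset, four dimensions}&3&1&1&1&3\\
\phi^6\text{ melon, three dimensions}&5&1&1/2&1&5/2
\end{array}
\]
The first two are the equations of \cite{BS,Be}. The last two govern the massless propagator in melonic large $N$ tensor theories \cite{KPT,BDHS}.
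\end{example}

The function $A=\sigma F$ is holomorphic and nonzero at the origin. Put
\[
\cA[S](L)=A(\partial_{L_1},\dots,\partial_{L_m})\,S(L_1)\cdots S(L_m)\big|_{L_1=\dots=L_m=L}.
\]
Then \eqref{eq dse} says that $G(x,0)=1$ and $\partial_LG=x\cA[G^\mu]$. It has a unique solution $G\in\CC[L][[x]]$. By \cite[Section 3.3]{OHY},
\begin{equation}\label{eq rge}
\partial_LG=(\beta\,\partial_x+\gamma)G,\qquad\text{where }\beta=sx\gamma\text{ and } s=m\mu-1.
\end{equation}
We will use the positive numbers
\[
\eta=-1/s,\qquad \theta=-\mu\eta,\qquad\text{which satisfy}\quad m\theta=1-\eta .
\]
Rescaling $x$, we may assume that $A(0)=\eta$. Then $\beta=-x^2+\lambda x^3+O(x^4)$ for some constant $\lambda$.

\subsection{The running coupling}\label{sec running}

For large $L$ in any fixed range of arguments, let $z\sim L$ be the solution of
\[
L=z+\lambda\log z .
\]
On formal series in $1/z$ we accordingly set $\partial_L=\frac{z}{z+\lambda}\partial_z$. This variable removes the logarithms from the running coupling.

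\begin{lemma}\label{lem formal}
There is a formal series $\tilde x=z^{-1}+O(z^{-3})$ with $\partial_L\tilde x=\beta(\tilde x)$. The series $\tilde Z=\tilde x^{-\eta}$ is the only solution in $z^\eta(1+z^{-2}\CC[[z^{-1}]])$ of
\begin{equation}\label{eq autonomous}
\partial_LZ=\cA[Z^\mu].
\end{equation}
\end{lemma}

\begin{proof}
The series $1/\beta$ has an antiderivative $x^{-1}-\lambda\log x+O(x)$. Equating it with $z+\lambda\log z$ and solving recursively gives $\tilde x$.

Let $g_j=(\beta\partial_x+\mu\gamma)^j1$. By \eqref{eq rge} we have $\partial_L^jG^\mu|_{L=0}=g_j(x)$. Since $\partial_L\tilde Z=\gamma(\tilde x)\tilde Z$, we also have $\partial_L^j\tilde Z^\mu=g_j(\tilde x)\tilde Z^\mu$. So the identity $\cA[G^\mu]|_{L=0}=\gamma(x)/x$ gives
\[
\cA[\tilde Z^\mu]=\tilde Z^{m\mu}\gamma(\tilde x)/\tilde x=\gamma(\tilde x)\tilde Z=\partial_L\tilde Z .
\]
If two solutions first differ by $uz^{\eta-j}$, then $(\eta-j)u=\eta m\mu u=(\eta-1)u$. This forces $j=1$, which proves uniqueness.
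\end{proof}

We write $\tilde S=\tilde Z^\mu=\tilde x^{\theta}$. For $\mu=-1$ this is the dressing of the propagator.

\subsection{The Borel transform in the scale variable}\label{sec borel}

We use the Borel transform with respect to $L$, which in physics goes back to \cite{BYZ,Gr}. Let
\[
D=\{0<|\xi|<\tfrac12\min(1,a)\}\cup\{-\tfrac{7\pi}8<\arg\xi<-\tfrac\pi8\},
\]
with $\arg\xi\in(-3\pi/2,\pi/2]$. For $\alpha>0$ let $\cB_\alpha$ be the space of functions $\xi^{\alpha-1-\lambda\xi}h(\xi)$ with $h$ holomorphic on $D\cup\{0\}$. Convolution along segments maps $\cB_{\alpha_1}\times\cB_{\alpha_2}$ to $\cB_{\alpha_1+\alpha_2}$, the new holomorphic factor being
\[
\int_0^1t^{\alpha_1-1-\lambda t\xi}(1-t)^{\alpha_2-1-\lambda(1-t)\xi}\,h_1(t\xi)\,h_2((1-t)\xi)\,dt .
\]
In the same way $\cB_\theta$ is mapped to $\cB_{1-\eta}$ by the weighted convolution
\[
\hat\cA[\psi](\xi)=\int_{\xi_1+\dots+\xi_m=\xi}A(-\xi_1,\dots,-\xi_m)\,\psi(\xi_1)\cdots\psi(\xi_m)\,d\xi_1\cdots d\xi_{m-1},
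\]
where all $\xi_e$ lie on the segment $[0,\xi]$.

Integration by parts and Hankel's formula for $1/\Gamma$ give the inverse Laplace transform of $z^{-\alpha}$:
\[
e_\alpha(\xi)=\frac{\alpha}{2\pi i\,\xi}\int e^{\xi z}z^{\lambda\xi-\alpha-1}\,dz=\frac{\alpha\,\xi^{\alpha-1-\lambda\xi}}{\Gamma(1+\alpha-\lambda\xi)} .
\]
Likewise $-\xi e_\alpha$ is the inverse Laplace transform of $\partial_Lz^{-\alpha}$ for all $\alpha>-1$. By Stirling's formula, $|e_\alpha(\xi)|\le C|\xi|^{\alpha-1}e^{C|\xi|}$ with $C$ depending on $\alpha$.

Expanding $h$ at the origin, each $\psi\in\cB_\alpha$ is formally $\sum_{j\ge0}c_je_{\alpha+j}$ in a unique way. We call $\sum_j c_jz^{-\alpha-j}$ the \emph{formal series} of $\psi$. Passing to formal series turns convolution into multiplication and multiplication by $-\xi$ into $\partial_L$, as one sees on the $e_\alpha$. Hence it turns $\hat\cA$ into $\cA$.

\begin{lemma}\label{lem gevrey}
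Let $\psi\in\cB_\theta$ have formal series $\sum_j c_jz^{-\theta-j}$, and let $\xi_1>0$ be small. For all large $L$ with $-\pi/4\le\arg L\le5\pi/4$ and all $N\ge0$,
\begin{equation}\label{eq gevrey}
\Big|z^\theta\int_0^{\xi_1|z|/z}e^{-\xi L}\psi(\xi)\,d\xi-\sum_{j<N}c_jz^{-j}\Big|\le C^{N+1}N!\,|z|^{-N}.
\end{equation}
\end{lemma}

\begin{proof}
With $\xi=t/z$ and $h_t(\zeta)=t^{-\lambda\zeta}h(\zeta)$, the first term is
\[
\int_0^{\xi_1|z|}e^{-t}t^{\theta-1}h_t(t/z)\,dt .
\]
For $|\zeta|\le2\xi_1$ we have $|h_t(\zeta)|\le C(t^{\theta/2}+t^{-\theta/2})$. Cut $h_t$ off to zero for $|\zeta|>\xi_1$. By Cauchy's estimates, the result differs from the Taylor polynomial of degree $N-1$ by at most $C(t^{\theta/2}+t^{-\theta/2})|\zeta/\xi_1|^N$ for all $\zeta$. Integrating over $t>0$ gives \eqref{eq gevrey} for some coefficients, the $j$th of which is linear in the Taylor coefficients of $h$ up to order $j$. These coefficients are the claimed ones when $\psi=e_{\theta+l}$ for any $l\ge 0$, and hence always.
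\end{proof}

\subsection{Hankel transforms}\label{sec hankel}

Put
\[
\chi_{a,b}(\rho)=\frac{\Gamma(a+\rho)}{\Gamma(b-\rho)},\qquad q(\sigma)=\sigma(\sigma+1)\cdots(\sigma+n).
\]
Then \eqref{eq mellin} can be written
\begin{equation}\label{eq factor}
q(\sigma)\,\chi_{c,1}(\sigma)\,F(\rho_1,\dots,\rho_m)=\const\cdot\prod_e\chi_{a,b}(\rho_e).
\end{equation}
This expresses the fact that a melon is a product in position space.

Let $K(t)=t(t/2)^{a-b}J_{a+b-1}(t)$. Splitting the Bessel function into the two Hankel functions gives $K=K^++K^-$. We have $K(t)=O(t^{2a})$ at $0$, and by \cite[\S10.17]{DLMF},
\begin{equation}\label{eq hankel asymptotics}
K^\pm(t)\sim\const\cdot e^{\pm it}\,t^{a-b+1/2}\Big(1+\sum_{j\ge1}c_j^\pm t^{-j}\Big)\qquad(t\to\infty,\ |\arg t|\le\tfrac{3\pi}4).
\end{equation}
Write $|\psi|_y=\sup_{\Im L\ge y}|\psi(L)|$. Suppose that $\psi$ is holomorphic on a half-plane $\Im L>y_*$ and $|\psi|_y<\infty$ for all $y>y_*$. On the same half-plane define
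\[
T_{a,b}\psi(L)=\int_0^1K(t)\,\psi\big(L+2\log\tfrac t2\big)\frac{dt}t+\sum_\pm\int_1^{1+e^{\pm i\delta/2}\infty}K^\pm(t)\,\psi\big(L+2\log\tfrac t2\big)\frac{dt}t .
\]
This does not depend on the small angle $\delta>0$. By \eqref{eq hankel asymptotics},
\begin{equation}\label{eq T bound}
|T_{a,b}\psi|_{y+\delta}\le C\delta^{-C}|\psi|_y\qquad(0<\delta<1),
\end{equation}
with $C$ depending only on $a$ and $b$. Weber's integral \cite[10.22.43]{DLMF}, continued analytically in $\rho$, gives
\begin{equation}\label{eq multiplier}
T_{a,b}\,e^{\rho L}=\chi_{a,b}(\rho)\,e^{\rho L}\qquad(\Re\rho=0).
\end{equation}
Let $K_*$ be the kernel with $a$ and $b$ exchanged. Define $T_{a,b}^{-1}$ by the same formula, with $K_*$ in place of $K$ and $L-2\log\frac t2$ in place of $L+2\log\frac t2$. It also satisfies \eqref{eq T bound}. Since $\chi_{b,a}(-\rho)=1/\chi_{a,b}(\rho)$, it inverts $T_{a,b}$ on every $\psi$ which for large $\Im L$ is an absolutely convergent integral $\int_0^\infty e^{itL}\hat\psi(t)\,dt$. This follows from Fubini's theorem and analytic continuation.

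\section{Differential transcendence}

\subsection{Context}\label{sec context}

We say that a series $\gamma\in\CC[[x]]$ \emph{satisfies an analytic differential equation} if $P(x,\gamma,\dots,\gamma^{(k)})=0$ for some $k\ge0$ and some nonzero germ $P$ holomorphic at $(0,\gamma(0),\dots,\gamma^{(k)}(0))$. This includes every algebraic differential equation whose coefficients are convergent Laurent series. It also includes, with $k=0$, the statement that $\gamma$ converges.

We will construct a solution $Z$ of \eqref{eq autonomous} on an upper half-plane. Its Borel transform grows at most like $\exp(C|\xi|\log|\xi|)$ in a sector. Formal solutions of differential equations are multisummable \cite{Br}, and this suggests that for them such growth should improve to exponential growth. We prove directly the version of this that we need: a differential equation would continue $Z$ to a sector of opening greater than $\pi$.

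Given such a continuation, we lower the boundary of the half-plane until it meets singularities. They form a compact set of masses. Since masses add across a melon, the heaviest singularities of $Z$ lie beyond all singularities of the propagator, so they come from its zeros and are algebraic. The equation then forces every singularity of the propagator to have a similarly simple form. On the other hand, the lightest mass occurs together with $m-1$ massless edges, and these carry a fractional power of a logarithm. The two descriptions contradict each other.

\subsection{The Borel sum}\label{sec sum}

For a parameter $\tau>0$ let
\[
W(\xi)=\exp\big(\tau|\xi|+2|\Re\xi|\log(1+|\xi|)\big).
\]
On each ray, $W(\xi_1)W(\xi_2)\le W(\xi_1+\xi_2)$.

\begin{lemma}\label{lem kernel}
If $\xi\in D$ and $\xi_1,\dots,\xi_m\in[0,\xi]$ have sum $\xi$, then
\[
|A(-\xi_1,\dots,-\xi_m)|\le C\,\frac{W(\xi)}{W(\xi_1)\cdots W(\xi_m)} .
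\]
\end{lemma}

\begin{proof}
For $\xi$ in the disc, $A$ is bounded. For $\pi/8\le\arg\rho\le7\pi/8$, Stirling's formula gives
\[
|\chi_{a,b}(\rho)|\asymp(1+|\rho|)^{a-b}\exp\big(2\Re\rho\,\log(1+|\rho|)+\ell|\rho|\big),
\]
where $\ell$ depends only on $\arg\rho$. Use this in \eqref{eq factor}, with $\rho_e=-\xi_e$. The terms with $\ell$ cancel, and the remaining exponential is at most $W(\xi)/\prod_eW(\xi_e)$. The prefactor is $(1+|\xi|)^{1-n-c}\prod_e(1+|\xi_e|)^{a-b}$, which is bounded by \eqref{eq hyp}.
\end{proof}

For $k\ge0$ define
\[
\|\psi\|_k=\sup_{|\omega|=1}\int_{t>0,\ t\omega\in D}\frac{|\psi(t\omega)|}{W(t\omega)}\,\frac{dt}{t^k},
\qquad
\cL\psi(L)=\int_0^{-i\infty}e^{-\xi L}\psi(\xi)\,d\xi .
\]
Then $|\cL\psi(L)|\le\|\psi\|_0$ for $\Im L\ge\tau$.

\begin{proposition}\label{prop sum}
For large $\tau$ there are $\hat S\in\cB_\theta$, with formal series $\tilde S$ and $\|\hat S\|_0<\infty$, and a holomorphic function $Z$ without zeros on $\Im L>\tau$, such that
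\[
Z^\mu=\cL\hat S,\qquad\partial_LZ=\cL\hat\cA[\hat S].
\]
\end{proposition}

\begin{proof}
After division by $W$, a convolution on a ray is bounded by the ordinary convolution of the absolute values. With the beta integral this gives, for large $\tau$,
\begin{equation}\label{eq norms}
\|\psi_1*\psi\|_k\le\|\psi_1\|_0\|\psi\|_k,\qquad
\|e_\alpha*\psi\|_{k+\alpha}\le C_\alpha\frac{\Gamma(k)}{\Gamma(k+\alpha)}\|\psi\|_k,
\end{equation}
the second for $k>0$. Also $\|e_\alpha\|_0\to0$ as $\tau\to\infty$. By Lemma~\ref{lem kernel}, we may estimate $\hat\cA$ as if it were an $m$-fold convolution, at the cost of a constant.

Write $\tilde Z=z^\eta(1+\sum_{j\ge2}u_jz^{-j})$. For an integer $k\ge2$ put
\[
u=\sum_{j=2}^ku_je_j,\qquad d=-\xi\Big(e_{-\eta}+\sum_{j=2}^ku_je_{j-\eta}\Big).
\]
Thus $d$ is the Borel transform of the derivative of the truncated series. Take $\tau$ so large that $\|u\|_0\le1/4$. Consider the set of $v\in\cB_{k+1}$ with $\|v\|:=\|v\|_0+\|v\|_k\le1/4$. It is complete, since convergence in norm implies convergence of the holomorphic factors in $L^1_{\mathrm{loc}}(D)$, and hence locally uniformly on $D\cup\{0\}$. On this set define
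\[
\hat S_v=e_\theta*(1+u+v)^{*\mu},\qquad
\Phi(v)=e_\eta*\frac{d-\hat\cA[\hat S_v]}{\xi},
\]
where $1$ is the unit for convolution and the power is given by the binomial series. By Lemma~\ref{lem formal}, the formal series of $d-\hat\cA[\hat S_v]$ is $O(z^{\eta-k-2})$. So $\Phi(v)\in\cB_{k+1}$.

Let $\Delta=\hat\cA[\hat S_v]-\hat\cA[\hat S_{v'}]$. It is a sum of $m$ weighted convolutions. Each involves $m$ factors $e_\theta$, one factor $v-v'$, and factors of bounded norm $\|\cdot\|_0$. As $m\theta=1-\eta$, \eqref{eq norms} gives
\[
\|\Delta\|_0\le C\|v-v'\|_0,\qquad\|\Delta\|_{k+1-\eta}\le C\frac{\Gamma(k)}{\Gamma(k+1-\eta)}\|v-v'\|_k,
\]
with $C$ independent of $k$ and $\tau$. Now $\|\Delta/\xi\|_{k-\eta}=\|\Delta\|_{k+1-\eta}$ and $\|\Delta/\xi\|_0\le\|\Delta\|_0+\|\Delta\|_{k+1-\eta}$. Applying \eqref{eq norms} again,
\[
\|\Phi(v)-\Phi(v')\|\le C\Big(\frac1{k-\eta}+\|e_\eta\|_0\Big)\|v-v'\| .
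\]
Choose first $k$ and then $\tau$ so that this factor is at most $1/2$. The function $\Phi(0)$ does not depend on $\tau$ and has finite norm. Splitting the integrals at a small radius shows that $\|\Phi(0)\|\to0$ as $\tau\to\infty$. So for large $\tau$ the map $\Phi$ has a fixed point $v$.

Set $\hat S=\hat S_v$ and $Z=z^\eta(1+\cL u+\cL v)$. Then $Z$ has no zeros and $Z^\mu=\cL\hat S$. The fixed point equation gives $\partial_L(z^\eta\cL v)=\cL(\hat\cA[\hat S]-d)$, which is the equation for $\partial_LZ$. The same computation with formal series, and the uniqueness in Lemma~\ref{lem formal}, show that $\hat S$ has formal series $\tilde S$.
\end{proof}

From now on we write
\[
S=Z^\mu,\qquad H=q(\partial_L)Z .
\]
Both are Laplace integrals along the imaginary axis. By \eqref{eq factor}, \eqref{eq multiplier} and Fubini's theorem, the Dyson--Schwinger equation takes the form
\begin{equation}\label{eq position}
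T_{c,1}H=\const\cdot(T_{a,b}S)^m .
\end{equation}
This persists on any half-plane $\Im L>y_*$ to which $S$ and $H$ continue, provided they are bounded on each smaller half-plane.

The mean value property on unit discs turns $\|\hat S\|_0<\infty$ into
\begin{equation}\label{eq pointwise}
|\hat S(\xi)|\le C|\xi|^2W(\xi)\qquad(|\xi|\ge1,\ |\arg\xi+\tfrac\pi2|\le\tfrac\pi4).
\end{equation}
For $\Im L\ge\tau+1$ we may therefore move the path in $\cL\hat S$ so that it runs from $0$ to $\xi_1|z|/z$ and then vertically downwards. The vertical part is $O(e^{-\epsilon|L|})$. Hence \eqref{eq gevrey} holds on this half-plane with $S$ in place of the integral.

\subsection{A differential equation continues the Borel sum}\label{sec continuation}

We say that $Z$ \emph{continues to a wide sector} if, for some $R_0$, the function $\log Z$ continues holomorphically to
\[
\Omega=\{|L|>R_0,\ -\tfrac\pi8<\arg L<\tfrac{9\pi}8\},
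\]
and $\log Z=\eta\log L+o(1)$ as $L\to\infty$ in $\Omega$.

\begin{proposition}\label{prop continuation}
If $\gamma$ satisfies an analytic differential equation, then $Z$ continues to a wide sector.
\end{proposition}

\begin{proof}
Take an equation $P(x,y_0,\dots,y_k)=0$ for $\gamma$ with $k$ minimal. Some derivative $\partial_{y_k}^jP$ does not vanish on $(x,\gamma,\dots,\gamma^{(k)})$. Otherwise every coefficient of $P$ as a series in $y_k-\gamma^{(k)}(0)$ would vanish there, and minimality would give $P=0$. Replacing $P$ by a derivative, we may assume that $Q=\partial_{y_k}P$ does not vanish on $(x,\gamma,\dots,\gamma^{(k)})$. Let $l$ be the order in $x$ of the resulting series.

Write a dot for $\partial_L$. For a function or series $\psi$ with asymptotic expansion $\tilde S$, define $Y[\psi]=(x,y_0,\dots,y_k)$ by
\[
x=\psi^{1/\theta},\qquad y_0=\frac{\dot x}{sx},\qquad y_{j+1}=\frac{\dot y_j}{\dot x}.
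\]
Then $Y[\tilde S]=(\tilde x,\gamma(\tilde x),\dots,\gamma^{(k)}(\tilde x))$, so $P(Y[\tilde S])=0$. By the chain rule, $Y=Y[\psi]$ always satisfies
\begin{equation}\label{eq system}
\dot Y=V(Y)+\Big(0,\dots,0,\frac{\partial_L\,P(Y)}{Q(Y)}\Big),
\end{equation}
where $V=sxy_0\big(1,y_1,\dots,y_k,-(\partial_xP+\sum_{j<k}y_{j+1}\partial_{y_j}P)/Q\big)$.

We first show that $P(Y[S])=0$. Fix a constant $C_1$ for which \eqref{eq gevrey} holds for $S$, so that $|c_j|\le C_1^{j+1}j!$. Let $S^{[N]}$ be the sum of the first $N$ terms of $\tilde S$. For $|z|\ge2C_1N$, the bounds on successive terms decrease by a factor of at least $2$. So $S^{[N]}$ has the expansion $\tilde S$ there, to any fixed order, uniformly in large $N$. Consequently $P(Y[S^{[N]}])$ is a holomorphic function of $1/z$ on $|z|\ge4C_1N$, bounded uniformly in $N$. It vanishes at infinity to order at least $N-k$. By the Schwarz lemma it is $O(2^{-N})$ for $|z|\ge8C_1N$.

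Given $L$ with $\Im L$ large, take $N=\lfloor|z|/8C_1\rfloor$. By \eqref{eq gevrey}, $S-S^{[N]}=O(e^{-\epsilon|L|})$ on the unit disc about $L$. Hence $P(Y[S])=O(e^{-\epsilon|L|})$ on a half-plane. By the Phragm\'en--Lindel\"of principle, a holomorphic function with this bound on a half-plane is zero. So $Y[S]$ solves $\dot Y=V(Y)$.

Next we build a very accurate approximate solution. For large $R$ let
\[
S_R(L)=\int_0^{R^{2l+1}e^{-i\pi/4}}e^{-\xi L}\hat S(\xi)\,d\xi,\qquad
U_R=\{\tfrac R2<|L|<2R,\ -\tfrac\pi6<\arg L<\tfrac\pi2\}.
\]
The following estimates also hold on slightly larger sets, so they may be differentiated. On the path, $\Re(\xi L)\ge\epsilon R|\xi|$, while $\log W(\xi)\le C|\xi|\log R$. Thus the part $|\xi|\ge\xi_1$ contributes $O(e^{-\epsilon R})$. Rotating the rest and using Lemma~\ref{lem gevrey}, we see that $S_R$ has the expansion $\tilde S$ on $U_R$, uniformly in $R$. In particular $P(Y[S_R])$ is bounded on $U_R$, and $|Q(Y[S_R])|\asymp R^{-l}$.

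When $\pi/4\le\arg L\le\pi/2$, the difference $S-S_R$ is an integral along the arc $|\xi|=R^{2l+1}$ and then down the imaginary axis. By \eqref{eq pointwise} it is $O(\exp(-\epsilon R^{2l+2}))$. So on this part of $U_R$, both $Y[S]-Y[S_R]$ and $P(Y[S_R])$ satisfy a bound of the same form. The sets $U_R$ are all similar, so the two constants theorem gives
\[
P(Y[S_R]),\ \partial_LP(Y[S_R])=O(\exp(-\epsilon R^{2l+2}))
\]
for $R\le|L|\le3R/2$ and $-\pi/8\le\arg L\le3\pi/8$.

Finally, continue the solution $Y[S]$ of $\dot Y=V(Y)$ along the arcs on which $|L|$ is constant, from $\arg L=3\pi/8$ to $\arg L=-\pi/8$. On the ball of radius $R^{-l-1}$ about $Y[S_R](L)$, the field $V$ is holomorphic with Lipschitz constant $CR^{2l}$. The arcs have length $O(R)$. By \eqref{eq system} and Gronwall's inequality, the solution stays within
\[
C\exp(CR^{2l+1}-\epsilon R^{2l+2})
\]
of $Y[S_R]$. So it never leaves these balls, and the continuation exists and is holomorphic. Its first coordinate is $x\sim1/L$, and $\log Z=-\eta\log x$. The same argument with the ray $\arg\xi=-3\pi/4$ covers the other half of $\Omega$.
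\end{proof}

It remains to prove the following.

\begin{theorem}\label{thm no sector}
The function $Z$ does not continue to a wide sector.
\end{theorem}

In Sections~\ref{sec entire} and~\ref{sec thresholds} we assume that it does. Then $S$, and by Cauchy's estimates also $H$, tends to zero at infinity in each closed subsector of $\Omega$.

\subsection{Existence of a singularity}\label{sec entire}

For an entire function without zeros, the maximum modulus and the reciprocal of the minimum modulus tend to be of about the same size. This is incompatible with \eqref{eq position}. The proof adapts the Wiman--Valiron method \cite{Ha} to horizontal lines.

\begin{lemma}\label{lem entire}
The function $\log Z$ does not extend to an entire function.
\end{lemma}

\begin{proof}
Suppose that $h=\log Z$ is entire. Then $S$ and $H$ are bounded on every upper half-plane. By \eqref{eq position}, and \eqref{eq T bound} for $T_{a,b}^{-1}$ and $T_{c,1}$,
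\begin{equation}\label{eq S versus H}
|S|_{-y}^m\le C\delta^{-C}|H|_{-y-2\delta}\qquad(0<\delta<1).
\end{equation}
Using \eqref{eq hyp}, fix $\epsilon\in(0,1)$ with $5^\epsilon e^{3\epsilon}<m|\mu|$. On the lower half-plane let $h_1=h/(L-i)^\epsilon$, which tends to zero at the ends of every horizontal strip. Put
\[
U(y)=\max_{\Im L=-y}|h_1(L)| .
\]
By the three lines theorem $\log U$ is convex. Let $\nu$ be its right derivative.

If $\nu$ were bounded above, $h_1$ would be of exponential type. It is bounded outside a sector of opening less than $\pi$, so it would be bounded by the Phragm\'en--Lindel\"of principle. Then $h=O(|L|^\epsilon)$ would be constant, which is false. Hence $\nu(y)\to\infty$.

We now choose good heights. The function $1/\nu$ decreases to $0$, so its variation on $[j-1,j+2]$ tends to $0$ as $j\to\infty$. By the Hardy--Littlewood maximal inequality, for $y\in[j,j+1]$ outside a set of measure $o(1)$ we have
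\[
\Big|\frac1{\nu(y+t)}-\frac1{\nu(y)}\Big|\le o(1)\,|t|\qquad(|t|\le1).
\]
Also $\int^\infty\nu/U=\int^\infty U'/U^2<\infty$, so $\nu\le U$ outside a set of finite measure. Thus there are $y_j\to\infty$ such that, with $\nu_j=\nu(y_j)$ and $U_j=U(y_j)$,
\[
\nu_j\le U_j,\qquad U(y_j+t/\nu_j)/U_j\to e^t\quad\text{locally uniformly in }t\in\mathbb R .
\]

Let $L_j$ be a point where the maximum $U_j$ is attained. The functions
\[
\zeta\mapsto h_1(L_j+\zeta/\nu_j)/h_1(L_j)
\]
form a normal family. Every limit is bounded by $|e^{i\zeta}|$ and equals $1$ at $0$, so by Liouville's theorem it is $e^{i\zeta}$. Choosing $\zeta\in[0,2\pi]$ suitably, we find a point of the line $\Im L=-y_j$ where $\Re h=-(1+o(1))|h(L_j)|$. Therefore
\[
\log|S|_{-y_j}\ge(1+o(1))\,|\mu|\,y_j^\epsilon U_j .
\]

Take $\delta=\epsilon/\nu_j$. On the half-plane $\Im L\ge-y_j-2\delta$, the function $H$ is uniformly bounded where $\Im L\ge-1$ or $|L|\ge4y_j$. Within distance $\delta$ of the remaining points, $|h|\le(5y_j)^\epsilon U(y_j+3\delta)$. Since $\log(1/\delta)=O(\log U_j)$, Cauchy's estimates for $Z=e^h$ give
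\[
\log|H|_{-y_j-2\delta}\le(1+o(1))\,5^\epsilon e^{3\epsilon}\,y_j^\epsilon U_j .
\]
Now \eqref{eq S versus H} yields $m|\mu|\le5^\epsilon e^{3\epsilon}$, a contradiction.
\end{proof}

\subsection{Thresholds}\label{sec thresholds}

Let $\Im L>y_*$ be the largest upper half-plane to which $\log Z$ continues. By Lemma~\ref{lem entire}, $y_*$ is finite. We regard $Z$, $S$ and $H$ as functions of the momentum $p=e^{(L-iy_*)/2}$, and their transforms as functions of the distance $r=2e^{-(L-iy_*)/2}$.

Let $(\psi,T)$ stand for either $(S,T_{a,b})$ or $(H,T_{c,1})$, and let $K$ and $K_*$ be the kernels of $T$ and $T^{-1}$. With the paths of Section~\ref{sec hankel} understood,
\begin{equation}\label{eq pair}
T\psi(r)=\int K(pr)\,\psi(p)\frac{dp}p,\qquad\psi(p)=\int K_*(pr)\,T\psi(r)\frac{dr}r,
\end{equation}
for $\arg r<0$ and $\arg p>0$ respectively.

The function $\psi$ is holomorphic for $\arg p>0$ and bounded on each set $\arg p\ge\epsilon$. By our assumption it is also holomorphic and bounded for $|\arg p|\le\pi$ when $|p|$ is small or large. In that range of arguments,
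\begin{equation}\label{eq massless}
S(p)\sim\const\cdot(\log1/|p|)^{-\theta}\qquad(p\to0).
\end{equation}

Call $v>0$ a \emph{singular point} of a function if the function does not continue from the upper half-plane to a neighbourhood of $v$. The set $\Sigma$ of singular points of $\log Z$ is a compact subset of $(0,\infty)$. It is nonempty by the choice of $y_*$, and it contains the singular points of $S$ and $H$.

We need some terminology. All exponents below are real, with only finitely many below any given bound.
\begin{itemize}
\item A singular point $v$ of $\psi$ is \emph{plain} if, with $u=p-v$, the function $\psi$ continues to a wedge $0<|u|<\epsilon$, $-\epsilon<\arg u<\pi+\epsilon$, and has there an asymptotic expansion
\[
\sum_\alpha c_\alpha u^\alpha+\log u\sum_{j\in\mathbb Z_{\ge0}}d_ju^j .
\]
It is \emph{visible} if this expansion is not a Taylor series.
\item An \emph{amplitude} is a function which is holomorphic and of polynomial growth for large $r$ in some sector $|\arg r|\le\varphi_0$. It is \emph{plain} if it has an asymptotic expansion $\sum_\alpha c_\alpha r^{-\alpha}$ there, and \emph{flat} if that expansion is zero.
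\end{itemize}
Plain amplitudes form a ring, and real powers of non-flat ones are again plain. By a \emph{small ray} we mean a ray $\arg r=\varphi$ with $\varphi>0$ sufficiently small.

The next two lemmas translate between singular points and exponentials. They are versions of P\'olya's theorem on the indicator diagram \cite[Chapter 5]{Bo}. Note that they assume nothing about the growth of $\psi$ near its singular points in $(0,w)$.

\begin{lemma}\label{lem forward}
The function $T\psi$ continues to all large $r$ with $|\arg r|\le\pi/8$. It is of exponential type there, and is $O(e^{\epsilon|r|})$ for every $\epsilon>0$ when $\arg r\le0$.

Suppose that $w\ge0$ is not a singular point of $\psi$, and that the singular points $v>w$ are plain and finite in number. Then
\[
T\psi(r)=\sum_{v>w}e^{-ivr}B_v(r)+E(r),
\]
where each $B_v$ is a plain amplitude, flat exactly when $v$ is not visible. Moreover:
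\begin{enumerate}
\item[(i)] If $w>0$, then $E=O(e^{w\Im r})$ on every small ray.
\item[(ii)] If $w=0$ and $\psi=S$, then $E$ is an amplitude and $E\sim\const\cdot(\log r)^{-\theta}$.
\item[(iii)] If $\psi=S$ and the first non-Taylor term at $v$ has exponent $\alpha$, then $B_v\sim\const\cdot r^{a-b-1/2-\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a small point $p_1$ with $\arg p_1=-\pi/4$. For large $r$ with $-\pi/8\le\arg r<0$, Cauchy's theorem turns \eqref{eq pair} into
\[
T\psi(r)=E_0(r)+\int_{\mathcal C} K^-(pr)\,\psi(p)\frac{dp}p .
\]
Here $\mathcal C$ runs from $p_1$ to $e^{-i\pi/4}\infty$, passing above $\Sigma$. The term $E_0$ is the sum of the integrals with $K$ over $[0,1/r]$, with $K^+$ over the vertical ray above $1/r$, and with $K^-$ over $[1/r,p_1]$. This formula gives the continuation and the exponential type. Taking $\mathcal C$ close to the real axis gives the bound for $\arg r\le0$.

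In the variable $t=pr$, the kernels in $E_0$ are $O(|t|^\epsilon e^{-\epsilon|t|})$ on their paths. So $E_0$ is bounded. For $\psi=S$, the part $|t|\ge|r|^{1/2}$ is negligible. On the rest, by \eqref{eq massless}, the ratio $S(t/r)/S(1/r)$ is bounded and tends to $1$. Dominated convergence and \eqref{eq multiplier} give
\[
E_0(r)\sim\chi_{a,b}(0)\,S(1/r)\sim\const\cdot(\log r)^{-\theta}.
\]

Now choose $\mathcal C$ as follows. If $w>0$, it first runs just above the real axis and crosses it at a point $w'<w$ close to $w$. If $w=0$, this first part is absent. After that it stays a fixed distance below the axis, except for a hook around each $v>w$. The hook comes up along the ray $\arg u=\pi+\epsilon/2$, passes over $v$ on the circle $|u|=1/|r|$, and leaves along $\arg u=-\epsilon/2$.

We have $|e^{-ipr}|=\exp(\Re p\,\Im r+\Im p\,\Re r)$. So the parts a fixed distance below the axis contribute $O(e^{-\epsilon|r|})$ in a narrow sector about the real $r$-axis. On a given small ray, the first part contributes $O(e^{w\Im r})$ if we take it close enough to the axis. Defining $e^{-ivr}B_v$ to be the integral over the hook at $v$, we obtain (i) and (ii).

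Finally we apply Watson's lemma to each hook, using \eqref{eq hankel asymptotics} and the expansion of $\psi$. By Hankel's formula, the loop integral of $e^{-iur}u^\alpha$ is $\const\cdot r^{-\alpha-1}/\Gamma(-\alpha)$. This vanishes exactly for $\alpha\in\mathbb Z_{\ge0}$. Differentiating in $\alpha$, the loop integral of $e^{-iur}u^j\log u$ is $\const\cdot r^{-j-1}$, with no logarithm. Hence $B_v$ is plain, and its leading term comes from the first non-Taylor term of $\psi$. This gives (iii) and the claim about flatness.
\end{proof}

\begin{lemma}\label{lem backward}
Let $w>0$. Suppose that on one ray $\arg r=\varphi\in(0,\pi/8]$,
\[
T\psi(r)=\sum_ve^{-ivr}B_v(r)+O(e^{w\Im r}).
\]
Here $v$ runs over a finite subset of $[0,\infty)$, and the $B_v$ are amplitudes on $|\arg r|\le\varphi$. Then every singular point of $\psi$ in $(w,\infty)$ is one of the $v$. Near each $v>w$, for $\Im p>0$,
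\begin{equation}\label{eq local}
\psi(p)=\int_{r_0}^\infty K_*^+(pr)\,e^{-ivr}B_v(r)\frac{dr}r+(\text{a function holomorphic at }v).
\end{equation}
If $B_v$ is plain, then $v$ is plain or not singular. If in addition $B_v$ is not flat, then $v$ is visible.
\end{lemma}

\begin{proof}
Let $0<\arg p<\pi/16$, and fix a large $r_0$. In the second formula of \eqref{eq pair}, move the point where the kernel is split to $r_0e^{-i\pi/8}$. Take the paths for $K_*$ and $K_*^-$ along the ray through that point. Take the path for $K_*^+$ along an arc to $r_0$ and then along the real axis, which is allowed by the first part of Lemma~\ref{lem forward}. This shows that
\[
\psi(p)-\int_{r_0}^\infty K_*^+(pr)\,T\psi(r)\frac{dr}r
\]
is holomorphic for $|\arg p|<\pi/16$.

Let $E=T\psi-\sum_ve^{-ivr}B_v$. If $\Re p>w$ and $\Im p>0$, then $e^{ipr}E(r)$ decays exponentially on the rays $\arg r=0$ and $\arg r=\varphi$. It is of exponential type, so by the Phragm\'en--Lindel\"of principle it decays between them. We may therefore rotate the integral containing $E$ to $\arg r=\varphi$. It then converges for $\Im((p-w)e^{i\varphi})>0$, so it is holomorphic near $(w,\infty)$.

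The integral containing $B_v$ may be rotated to any ray with $|\arg r|\le\varphi$. It therefore continues, near the positive axis, to $-\varphi<\arg(p-v)<\pi+\varphi$. This proves the first claim and \eqref{eq local}.

Suppose that $B_v$ is plain, and expand the integrand of \eqref{eq local} using \eqref{eq hankel asymptotics}. Up to an entire function of $u$, the integral $\int_{r_0}^\infty e^{iur}r^{-\alpha-1}dr$ equals $\Gamma(-\alpha)(-iu)^\alpha$ if $\alpha\notin\mathbb Z_{\ge0}$, and $\const\cdot u^\alpha\log u$ otherwise. A remainder $O(r^{-N-2})$ contributes a function with $N$ bounded derivatives on a smaller wedge. This gives the last two claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm no sector}]
Write $f=T_{a,b}S$ and $g=T_{c,1}H$, so that $g=\const\cdot f^m$ by \eqref{eq position}. Let $M$ be the largest singular point of $S$, or $0$ if there is none.

\emph{The largest point of $\Sigma$ is $mM$.} At a point $v\in\Sigma$ with $v>M$, the function $S$ is holomorphic but its logarithm is not. So $v$ is a zero of $S$, of some order $j\ge1$, and such points can accumulate only at $M$. Near $v$ we have
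\[
Z=u^{j/\mu}\cdot(\text{unit}),\qquad H=u^{j/\mu-n-1}\cdot(\text{unit}),
\]
since $j/\mu<0$. Thus $v$ is a visible plain singular point of $H$.

Suppose there were no such $v$. Then $M>0$, and Lemma~\ref{lem forward} gives $g=O(e^{w\Im r})$ on small rays for every $w>M$. Hence $f=O(e^{(w/m)\Im r})$. As $m\ge2$, Lemma~\ref{lem backward} shows that $M$ is not a singular point of $S$, which is absurd.

So $v_1=\max\Sigma>M$. By Lemma~\ref{lem forward} for $H$, on small rays $|f|$ is comparable to $e^{(v_1/m)\Im r}$ times a power of $|r|$. Lemma~\ref{lem forward} for $S$ now gives $v_1/m\le M$, and Lemma~\ref{lem backward} gives $M\le v_1/m$. Thus $v_1=mM$ and $M>0$.

\emph{All singular points of $S$ are plain.} Fix $\epsilon>0$ with
\[
M+\epsilon\notin\Sigma,\qquad M+\epsilon<mM,\qquad2\epsilon<\min\Sigma .
\]
Let $v_1>v_2>\cdots$ be the finitely many points of $\Sigma$ above $M+\epsilon$. By Lemma~\ref{lem forward} for $H$, on a small ray,
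\[
g=e^{-imMr}B_{v_1}\Big(1+\sum_{j\ge2}e^{i(mM-v_j)r}\frac{B_{v_j}}{B_{v_1}}+O\big(|r|^Ce^{(M+\epsilon-mM)\Im r}\big)\Big).
\]
The amplitudes are plain, and $B_{v_1}$ is not flat. All terms in the bracket after the first decay exponentially on the ray. So we can take the $m$th root with the binomial series. Since $M+(M+\epsilon-mM)\le\epsilon$, the result is
\[
f=\sum_ve^{-ivr}B'_v+O(e^{2\epsilon\Im r}).
\]
Here $v$ runs over a finite subset of $(\epsilon,M]$, the $B'_v$ are plain, and $B'_M=\const\cdot B_{v_1}^{1/m}$ is not flat. There are no singular points in $(0,2\epsilon]$. By Lemma~\ref{lem backward}, $S$ has finitely many singular points, all of them are plain, and $M$ is visible.

\emph{The smallest visible point gives a contradiction.} We can now apply Lemma~\ref{lem forward} to $S$ with $w=0$. With new amplitudes, it gives
\[
f=E+\sum_{v>0}e^{-ivr}B_v,\qquad E\sim\const\cdot(\log r)^{-\theta}.
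\]
Let $v_0$ be the smallest visible singular point of $S$, and let $\alpha$ be the exponent of its first non-Taylor term. Expand $f^m$ as a finite sum of exponentials times amplitudes. The coefficient of $e^{-iv_0r}$ is $mE^{m-1}B_{v_0}$ plus products which contain some $B_v$ with $v<v_0$. Those products are flat. So this coefficient is asymptotic to
\[
\const\cdot r^{a-b-1/2-\alpha}(\log r)^{-\theta'},\qquad\text{where }\theta'=(m-1)\theta\in(0,1).
\]
Apply \eqref{eq local} to $H$, for which $K_*^+(t)\sim\const\cdot t^{3/2-c}e^{it}$. Differentiate $j$ times in $p$, with $j$ large, and put $p=v_0+iy$. Rescaling $r$ by $1/y$ gives
\begin{equation}\label{eq fractional}
H^{(j)}(v_0+iy)\sim\const\cdot y^{\alpha+\kappa-n-1-j}\,(\log1/y)^{-\theta'}\qquad(y\downarrow0),
\end{equation}
where $\kappa=c+n-a+b$. By \eqref{eq hyp}, $\kappa>0$.

We can also compute $H^{(j)}$ from $Z=S^{1/\mu}$ and the expansion of $S$ at $v_0$, since expansions in a wedge may be differentiated.

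Suppose first that the leading term of $S$ has no logarithm. Then $Z$, and hence $H^{(j)}$, has an expansion in real powers of $u$ whose coefficients are polynomials in $\log u$. This contradicts \eqref{eq fractional}, because $0<\theta'<1$.

Otherwise $\alpha\in\mathbb Z_{\ge0}$ and $S=u^\alpha(c_\alpha+d_\alpha\log u)(1+O(|u|^{\epsilon'}))$, with $d_\alpha\ne0$ and $\epsilon'>0$. As $\alpha/\mu\le0$, for every $l\ge1$ we have
\[
|Z^{(l)}(v_0+iy)|\asymp y^{\alpha/\mu-l}(\log1/y)^{\iota},
\]
where $\iota=1/\mu$ if $\alpha>0$ and $\iota=1/\mu-1$ if $\alpha=0$. The dominant term of $H^{(j)}$ is a nonzero multiple of $Z^{(n+1+j)}$. Comparing powers of $y$ with \eqref{eq fractional} gives $\alpha/\mu=\alpha+\kappa$. The left side is at most $0$ and the right side is positive, so this case is impossible too.
\end{proof}

\begin{remark}
For the Wess--Zumino equation, Clavier \cite{Cl} states an exponential bound for the Borel transform on a cut plane, and applies it along the positive real axis. We do not use this bound. Theorem~\ref{thm no sector} is not compatible with its holding in all non-real directions, but says nothing against it near the positive real axis.
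\end{remark}

\subsection{The main theorem}\label{sec main}

We can now prove our main result.

\begin{theorem}\label{thm main}
Let $G(x,L)$ solve \eqref{eq dse} with the Mellin transform \eqref{eq mellin}, where $m\ge2$ and \eqref{eq hyp} holds.
\begin{enumerate}
\item[(i)] The anomalous dimension $\gamma(x)$ satisfies no analytic differential equation. In particular $\gamma,\gamma',\gamma'',\dots$ are algebraically independent over the field of convergent Laurent series.
\item[(ii)] The series $G,\partial_LG,\partial_L^2G,\dots$ are algebraically independent over $\CC((x))(L)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Proposition~\ref{prop continuation} together with Theorem~\ref{thm no sector}.

For (ii), let $\bar x=xG^s$ and $b_j=(\beta\partial_x)^jx$. By \eqref{eq rge}, $\bar x=e^{L\beta\partial_x}x$. So $\partial_L^j\bar x=b_j(\bar x)$.

Suppose that (ii) fails. Then $G$ and its $L$-derivatives generate a field of finite transcendence degree over $\CC((x))$. Since $\partial_L\bar x=s\bar x\,\partial_LG/G$, the same is true for $\bar x$. Thus for some $k$, finitely many distinct monomials in $b_0(\bar x),\dots,b_k(\bar x)$ are linearly dependent over $\CC((x))$. Their Wronskian with respect to $\partial_L$ therefore vanishes.

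At $L=0$ this is the Wronskian, with respect to $\beta\partial_x$, of the same monomials in $b_0,\dots,b_k$. The constants of that derivation on $\CC((x))$ are $\CC$. Hence $b_0,\dots,b_k$ are algebraically dependent over $\CC$. But they generate the field $\CC(x,\gamma,\dots,\gamma^{(k-1)})$, which has transcendence degree $k+1$ by (i).
\end{proof}

A change of renormalization scheme substitutes a formal diffeomorphism for $x$ and multiplies $G$ by a unit of $\CC[[x]]$. So (ii) holds in every scheme.

\begin{corollary}
Take any diagram of Example~\ref{ex physical}, and insert the full propagator into a nonempty set of its edges. The anomalous dimension satisfies an algebraic differential equation if the set has one element. It satisfies no analytic differential equation otherwise.
\end{corollary}

\begin{proof}
Setting $\rho_e=0$ on the other edges gives a Mellin transform of the form \eqref{eq mellin}, with $m$ the size of the set. If $m\ge2$, then \eqref{eq hyp} still holds and Theorem~\ref{thm main} applies.

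The case $m=1$ is known \cite{BK,Ba}. Since $b=1$ and $c-a$ is a positive integer, $\Pi=1/A$ is a polynomial. Apply $\Pi(\partial_L)$ to the equation for $\partial_LG$ and set $L=0$. By the renormalization group equation, $\Pi(\beta\partial_x+\gamma)\gamma=x$.
\end{proof}

Next we return to the reduction problem of \cite[Section 3.4]{OHY}. Consider a finite system with single insertion places and finitely many primitives $\pi$,
\begin{equation}\label{eq ordinary}
\partial_LG_i=\sum_{\pi\in P_i}x^{w_\pi}A_\pi(\partial_L)\,\mathbf G^{\mu_\pi},\qquad G_i(x,0)=1,
\end{equation}
with arbitrary vectors $\mu_\pi$ of insertion exponents. Suppose that each $A_\pi$ is rational and is regular at $0$ and at infinity.

\begin{corollary}\label{cor reduction}
In every renormalization scheme, the series $G$ of Theorem~\ref{thm main} is transcendental over the field generated over $\CC((x))(L)$ by the solutions $G_i$ of \eqref{eq ordinary} and all their $L$-derivatives.
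\end{corollary}

\begin{proof}
Let the $A_\pi$ have a common denominator of degree $d$. Applying it to \eqref{eq ordinary} expresses $\partial_L^{d+1}G_i$ rationally in terms of the $\mathbf G^{\mu_\pi}$ and the derivatives of order at most $d$. So the field in question is a differential field of finite transcendence degree. Every element algebraic over it satisfies an algebraic differential equation in $L$, and $G$ does not.
\end{proof}

The algebraic part of the theorem also passes to generic members of any family containing one of our equations.

\begin{corollary}\label{cor generic}
Let $\gamma_t(x)$ be a series whose coefficients are polynomials in $t\in\CC^l$. Suppose that some $\gamma_{t_0}$ is the anomalous dimension in Theorem~\ref{thm main}. Then for $t$ outside a countable union of proper algebraic subsets, $\gamma_t$ satisfies no algebraic differential equation over $\CC(x)$.
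\end{corollary}

\begin{proof}
Take a finite set of monomials in $x$, $\gamma_t$ and its derivatives. Their linear dependence over $\CC$ is an algebraic condition on $t$, and it fails at $t_0$. There are countably many such sets.
\end{proof}

For example, the parameters may be unequal insertion exponents on the edges. They may also be coefficients multiplying any further collection of primitive diagrams, finite or infinite, with finitely many at each loop order.

\section{Conclusion}\label{sec conclusion}

We have shown that a second insertion place changes the nature of the solution of a melonic Dyson--Schwinger equation. With one insertion place, the renormalization group flow for the diagrams of Example~\ref{ex physical} closes on finitely many variables. With two or more it does not. In particular no refinement of the approximate differential equations of \cite{Be} can become exact, and a description of the full solution must keep infinitely many degrees of freedom, as the tubing expansion of \cite{OHY} does.

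The coefficients of a series which is differentially algebraic over $\CC(x)$ lie in a finitely generated field, and odd zeta values enter $\gamma$ as soon as there are two insertion places \cite{KY}. So differential transcendence over $\CC(x)$ is what the conjectured algebraic independence of these numbers would lead one to expect. Our proof needs no arithmetic assumption, and it also excludes analytic equations, about which that argument says nothing.

The proof uses that the self-energy is a pure power in position space, so that an $m$th root can be taken. With unequal exponents, for the coupled Yukawa system of \cite{KY}, or for primitives which are not melons, one would have to rule out cancellations between different contributions to a threshold. We have not done this, and beyond the generic statement of Corollary~\ref{cor generic} these cases remain open. It would also be interesting to find the exact domain of the Borel sum, and to decide whether its boundary is the horn that 't~Hooft predicted.

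\end{document}
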